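\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[left=2cm,right=2cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\oZ}{\mathring Z}
\newcommand{\oK}{\mathring K}
\newcommand{\bb}{\mathsf b}
\newcommand{\sfs}{\mathsf s}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}{\hat\eta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title[]{Central limit theorems for the conjugate kernel of deep neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove central limit theorems for linear spectral statistics of the conjugate kernel of a randomly initialized neural network of any fixed depth, with widths proportional to the sample size. The activation functions need only be Lipschitz and the weights need not be Gaussian. For centered activations the statistics converge with no normalization, as conjectured by Adamczak. For general activations and biases, ReLU networks included, we obtain a Gaussian limit on the scale $\sqrt n$. In both cases the variance is given by an explicit backward recursion over the layers.
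\end{abstract}
\maketitle

\section{Introduction}

For Wigner and sample covariance matrices, convergence of the spectral measure is accompanied by a central limit theorem: the sum of a smooth function over all $n$ eigenvalues is asymptotically Gaussian, with no normalization \cite{BS,AZ,LP}.

For the non-linear random matrices which describe a neural network at initialization, the first of these two facts is well understood. The limiting spectrum of the conjugate kernel was found for one hidden layer by Pennington and Worah \cite{PW}, Louart, Liao and Couillet \cite{LLC}, and Benigni and P\'ech\'e \cite{BP}, and at any depth by Fan and Wang \cite{FW}; see also \cite{Cho}, and \cite{ALP,PS} for the effect of a bias. These results follow the Gaussian equivalence principle, by which the activation may be replaced with a linear map plus independent noise. More recently, local laws \cite{FMPW,MM} and the Tracy--Widom law \cite{CL} were obtained for sample covariance matrices whose independent samples have dependent coordinates. This is the setting of one layer with the earlier layers frozen.

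Adamczak \cite{A} studied concentration when all the layers are random. He showed that linear spectral statistics have variance $O(n)$ in general, and $O(1)$ for odd activations without bias. In the second case he conjectured that, for independent entries and perhaps under a smoothness condition on the activations, they satisfy a central limit theorem without normalization \cite[Sections 3.3 and 3.5]{A}. To our knowledge no central limit theorem for these statistics was known for deep non-linear networks. The known Gaussian limits concern the output on finitely many inputs \cite{FHMNP}, or products of matrices with no activation \cite{GS}.

In this paper we prove the conjecture, at every depth and with no smoothness. Oddness can be weakened to the condition that the activations have Gaussian mean zero, as in \cite{PW,BP,FW}. We compute the variance and find that Gaussian equivalence fails for it. We then remove the centering condition and allow biases. The fluctuations are again Gaussian, on the scale $\sqrt n$, and the bound $O(n)$ of \cite{A} is attained by ReLU networks.

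The earlier layers cannot be frozen in this problem, because they contribute to the variance as much as the last one. One has to know the conditional expectation of a statistic given the previous layer, a quantity of order $n$, up to a constant and an error $o(1)$. We do not expand it. We compute its \emph{gradient} to leading order, recognize the gradient of a spectral statistic of the previous layer, and apply the Poincar\'e inequality to the difference. The test function is thus propagated backwards through the network. Since only leading order computations occur, Lipschitz activations can be approximated by smooth ones. Within one layer we use the martingale and resolvent arguments of Bai and Silverstein \cite{BS} and Bai and Zhou \cite{BZ}. The propagation of approximate orthogonality is an idea from \cite{FW}, and the passage to general test functions follows \cite{AZ,LP}.

Section \ref{sec:setting} describes the model and its limiting spectrum. Section \ref{sec:results} contains the main results and Section \ref{sec:proofs} their proofs. Four auxiliary lemmas are proved in the Appendix.

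\section{Notation and setting}\label{sec:setting}

\subsection{Preliminary notation}
Activations act entrywise, while $\tr f(K)$ is the sum of $f$ over the eigenvalues of $K$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm, $\|\cdot\|_p$ for the $L^p$ norm, and $\circ$ for the entrywise product. The diagonal part of a matrix $N$ is $\diag N$. The vector of ones in $\R^n$ is $\1$, and $\Pi=I-\1\1^T/n$. The letters $g,g'$ denote standard Gaussian variables independent of everything else. Constants $C$ do not depend on $n$.

We write $Y=O_*(t_n)$ if $\|Y\|_p\le C_pt_n$ for every $p$, and $Y=o_*(t_n)$ if $\|Y\|_p/t_n\to0$ for every $p$, uniformly in the indices on which $Y$ depends. Note that if $Y=O_*(t_n)$ and $Y/t_n\to0$ in probability, then $Y=o_*(t_n)$. For matrices or vectors, $N\approx N'$ means that $n^{-1/2}\|N-N'\|_{HS}\to0$, in probability if they are random.

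\subsection{Main setting}
Fix $L\ge1$. Let $W_0$ be the $n_0\times n$ data matrix. For $\ell=1,\dots,L$ let $W_\ell$ be an $n_\ell\times n_{\ell-1}$ weight matrix and $B_\ell\in\R^{n_\ell}$ a bias vector. Put
\[
Z_0=\frac{W_0}{\sqrt{n_0}},\qquad Z_\ell=\frac1{\sqrt{n_\ell}}\,\sigma_\ell(W_\ell Z_{\ell-1}+B_\ell\1^T),\qquad K_\ell=Z_\ell^TZ_\ell .
\]
The $n\times n$ matrix $K_\ell$ is the conjugate kernel of layer $\ell$. We also use
\[
v_\ell=Z_\ell\1/n,\qquad \oZ_\ell=Z_\ell\Pi=Z_\ell-v_\ell\1^T,\qquad \oK_\ell=\oZ_\ell^T\oZ_\ell .
\]
Starting from $c_0=0$, define
\[
\eta_\ell=\sqrt{c_{\ell-1}}\,g'+B_\ell(1),\qquad M_\ell(x)=\E\sigma_\ell(x+g),\qquad c_\ell=\E M_\ell(\eta_\ell)^2 .
\]
The variable $\eta_\ell$ models the part of a neuron's input which is common to all samples.

\medskip\noindent\textbf{Assumption A1}
\begin{enumerate}
\item $n/n_\ell\to\gamma_\ell\in(0,\infty)$ for $\ell=0,\dots,L$.
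\item All entries of the $W_\ell$ and $B_\ell$ are independent. Those of $W_\ell$ have a common law, independent of $n$, with a density, mean zero and variance one. For $\ell\ge1$ this law is symmetric. The entries of $B_\ell$ have a common law which is a fixed multiple, possibly zero, of such a law.
\item There is $\rho$ such that for each of these laws $\pi$, every $k$, and every $1$-Lipschitz $F\colon\R^k\to\R$, we have $\pi^{\otimes k}(|F-\operatorname{Med}F|\ge t)\le2e^{-t^2/\rho^2}$ for $t>0$.
\item Each $\sigma_\ell$ is Lipschitz and $\E(\sigma_\ell(\eta_\ell+g)-M_\ell(\eta_\ell))^2=1$.
\end{enumerate}
\medskip

Item (3) is the concentration hypothesis of \cite{A}. It holds under a log-Sobolev inequality, in particular for Gaussian and uniform entries. The equality in (4) is only a normalization: any network with non-constant activations is brought to this form by rescaling the layers one after another.

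Let $\kappa_\ell=\E W_\ell(1,1)^4-3$. We regard the data as a layer, with
\[
\sigma_0(x)=x,\quad B_0=0,\quad\eta_0=0,\quad Z_{-1}=I,\quad\gamma_{-1}=1,\quad\mu_{-1}=\delta_1 .
\]

\subsection{The limiting spectral distribution}
To a function $\sigma$ with $\E\sigma(g)=0$ and numbers $a_0,a_1$ we attach
\begin{equation}\label{eq:brs}
\begin{gathered}
b=\E g\sigma(g),\qquad r(t)=\sigma(t)-bt,\qquad s=\E r(g)^2,\\
\chi(t)=a_0r(t)^2+2a_1b\,t\,r(t),\qquad \lambda_1=\tfrac12\E g\chi(g),\qquad\lambda_2=\tfrac12\E(g^2-1)\chi(g).
\end{gathered}
\end{equation}
Fix a layer $\ell$. Let $b(x),s(x),\lambda_1(x),\lambda_2(x)$ be these quantities for $\sigma^x=\sigma_\ell(x+\cdot)-M_\ell(x)$. They are smooth in $x$ and bounded together with their derivatives, as one sees by differentiating the Gaussian density. Given $\mu_{\ell-1}$ and $u\ge0$, consider the system
\begin{equation}\label{eq:system}
\begin{gathered}
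\xi(x)=\gamma_\ell\bigl(a_0s(x)+a_1b(x)^2\bigr),\qquad\theta(x)=\frac1{1+u\xi(x)},\\
\bb=\E\,\theta(\eta_\ell)b(\eta_\ell)^2,\qquad\sfs=\E\,\theta(\eta_\ell)s(\eta_\ell),\qquad
a_k=\int\frac{x^k\,\mu_{\ell-1}(dx)}{1+u(\bb x+\sfs)},\quad k=0,1,2 .
\end{gathered}
\end{equation}

\begin{prop}\label{prop:lsd}
Under Assumption A1, for $\ell=0,\dots,L$ and $u\ge0$ the system \eqref{eq:system} has exactly one solution $a=a(u)$ with $a_0,a_1>0$. The spectral measures of $K_\ell$ and $\oK_\ell$ converge weakly in probability to a compactly supported probability measure $\mu_\ell$, determined by $\int(1+ux)^{-1}\mu_\ell(dx)=a_0(u)$.
\end{prop}

For centered activations this is the law of \cite{FW}. We put $u_-=u\bb/(1+u\sfs)$. Our basic test functions are
\[
\varphi_u(x)=u^{-1}\log(1+ux)\quad(u>0),\qquad\varphi_0(x)=x .
\]
They are linearly independent, and we denote their span by $\mathcal A$.

\section{Main results}\label{sec:results}

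\subsection{Centered activation functions}\mbox{}

\medskip\noindent\textbf{Assumption A2.} Assumption A1 holds, and $B_\ell=0$, $\E\sigma_\ell(g)=0$ for all $\ell$.
\medskip

This covers all odd activations, which are those in the conjecture of \cite{A}, and also, for example, the centered ReLU. Now $\eta_\ell=0$, so $b,s,\theta,\lambda_1,\lambda_2$ are needed only at $x=0$, and $b^2+s=1$. Let $\nu_\ell$ be the image of $\mu_{\ell-1}$ under $x\mapsto b^2x+s$. Then \eqref{eq:system} becomes the Marchenko--Pastur equation
\begin{equation}\label{eq:MP}
1-\theta=\gamma_\ell\int\frac{u\theta x}{1+u\theta x}\,\nu_\ell(dx).
\end{equation}
Starting from $\varrho_{-1}=0$ and $\omega_{-1}=1$, define
\[
\varrho_\ell=b^4\varrho_{\ell-1}+\gamma_\ell,\qquad
\omega_\ell=1+b^2(\omega_{\ell-1}-1)+(2\varrho_{\ell-1}+\kappa_\ell\gamma_{\ell-1})\bigl(\tfrac12\E(g^2-1)\sigma_\ell(g)\bigr)^2,
\]
where $b$ belongs to $\sigma_\ell$. The measure $\mu_\ell$ has mean $1$ and variance $\varrho_\ell$. For $a=(a_0,a_1,a_2)$ define the quadratic form
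\begin{equation}\label{eq:Q}
\mathcal Q(a)=\Var\chi(g)-2s^2a_0^2-4b^2sa_1^2+4(\omega-1)\lambda_1^2+2\varrho\lambda_2^2+4b^2a_2\lambda_2+\kappa\gamma(b^2a_1+\lambda_2)^2 .
\end{equation}
Let $\mathcal Q_\ell(\cdot,\cdot)$ be its polarization for $\sigma=\sigma_\ell$ and $(\omega,\varrho,\gamma,\kappa)=(\omega_{\ell-1},\varrho_{\ell-1},\gamma_{\ell-1},\kappa_\ell)$. With $\theta'$ corresponding to $u'$, put
\[
\Gamma=\gamma_\ell\int\frac{\theta\theta'x^2\,\nu_\ell(dx)}{(1+u\theta x)(1+u'\theta'x)} .
\]
By \eqref{eq:MP}, $uu'\Gamma\le1-\theta<1$. Define a bilinear form $\mathcal V_\ell$ and a linear map $\mathcal T_\ell$ on $\mathcal A$ by
\begin{align}
\mathcal V_\ell(\varphi_u,\varphi_{u'})&=2\int_0^1\frac{\Gamma\,dt}{1-tuu'\Gamma}+\gamma_\ell\theta\theta'\mathcal Q_\ell(a(u),a(u')),\label{eq:V}\\
\mathcal T_\ell\varphi_u&=\frac{\bb}{1+u\sfs}\,\varphi_{u_-}+\theta\lambda_2\,\varphi_0 ,\label{eq:T}
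\end{align}
where $\lambda_2$ is computed from $a(u)$.

Call $f\colon[0,\infty)\to\R$ \emph{admissible} if $t\mapsto f(t^2)$ is an antiderivative of a locally Riemann integrable function of polynomial growth. This includes polynomials and all piecewise $C^1$ Lipschitz functions of the eigenvalues of $K_\ell$ or of the singular values of $Z_\ell$. Put $|f|_\ell^2=\int_{(0,\infty)}xf'(x)^2\mu_\ell(dx)$.

\begin{theorem}\label{thm:centered}
Let Assumption A2 hold and let $f_0,\dots,f_L$ be admissible. Then
\[
\sum_{\ell=0}^L\bigl(\tr f_\ell(K_\ell)-\E\tr f_\ell(K_\ell)\bigr)\longrightarrow\mathcal N\bigl(0,V(f_0,\dots,f_L)\bigr)
\]
in distribution, and the variances converge. If all $f_\ell\in\mathcal A$, then
\[
V=\sum_{\ell=0}^L\mathcal V_\ell(\tilde f_\ell,\tilde f_\ell),\qquad\text{where}\quad\tilde f_L=f_L,\quad\tilde f_{\ell-1}=f_{\ell-1}+\mathcal T_\ell\tilde f_\ell .
\]
Moreover $V\le C\sum_\ell|f_\ell|_\ell^2$, and $\mathcal A$ is dense for each $|\cdot|_\ell$, so this formula determines $V$ in general.
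\end{theorem}

By linearity, statistics of different layers and different test functions are jointly Gaussian in the limit. In the next two remarks $f_\ell=0$ for $\ell<L$.

\begin{remark}
The limit is non-degenerate for $f_L=\varphi_u$, $u>0$, and for polynomials of degree at least two. Indeed, \eqref{eq:V} is the sum of the kernels $\frac2k(uu')^{k-1}\Gamma^k$, $k\ge2$, and $2\Gamma+\gamma_\ell\theta\theta'\mathcal Q_\ell$. All are positive semidefinite, the last because it is a limit of covariances by Proposition \ref{prop:neuron}(c). This settles the case of $\varphi_u$. For a monic polynomial of degree $k\ge2$, differentiating the $k$-th kernel at $u=u'=0$ gives $V\ge2k(\gamma_L\int x^2d\nu_L)^k$.
\end{remark}

\begin{remark}
Suppose that the coefficient $b=b_\ell$ of every layer is non-zero. By \eqref{eq:MP},
\[
1-uu'\Gamma=\frac{1/u-1/u'}{b^2(1/u_--1/u'_-)},
\]
so the logarithms coming from \eqref{eq:V} telescope. Let $u_{-1}$ be the image of $u$ under the maps $u\mapsto u_-$ of layers $L,\dots,0$, and let $\Omega(u)=b_1^2\cdots b_L^2/u_{-1}$. The limiting covariance of $\log\det(I+uK_L)$ and $\log\det(I+u'K_L)$ is then
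\[
2\log\frac{\Omega(u)-\Omega(u')}{1/u-1/u'}
\]
plus a kernel of finite rank. The whole network thus produces one logarithmic kernel, of the kind known from \cite{BS,GS}.
\end{remark}

\subsection{General Lipschitz activation functions and biases}
Consider the vector space with basis $S_u$, $u\ge0$, and $S_*$. At layer $\ell$ these symbols stand for $\tr\varphi_u(\oK_\ell)$ and $n\|v_\ell\|^2$. With $\eta=\eta_\ell$, $M=M_\ell$ and the solution of \eqref{eq:system}, define linear maps by
\begin{align*}
\mathcal U_\ell S_u&=\frac{\bb}{1+u\sfs}S_{u_-}+\E[(\theta\lambda_2)(\eta)]\,S_0+\E[(\theta\lambda_1)'(\eta)]\,S_*,&\Psi_\ell S_u&=\varphi_u(\xi(\eta)),\\
\mathcal U_\ell S_*&=\E[(MM'')(\eta)]\,S_0+\E[(MM')'(\eta)]\,S_*,&\Psi_\ell S_*&=\gamma_\ell M(\eta)^2 .
\end{align*}

\begin{theorem}\label{thm:general}
Let Assumption A1 hold, and let $f\in C^1[0,\infty)$ satisfy $\sup_x\sqrt x\,|f'(x)|<\infty$. Then
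\[
n^{-1/2}\bigl(\tr f(K_L)-\E\tr f(K_L)\bigr)\longrightarrow\mathcal N(0,\widetilde V(f))
\]
in distribution, and the variances converge. If $f=\sum_jt_j\varphi_{u_j}$ with $u_j>0$, and $S=\sum_jt_jS_{u_j}$, then
\[
\widetilde V(f)=\sum_{\ell=1}^L\gamma_\ell^{-1}\Var\bigl(\Psi_\ell\,\mathcal U_{\ell+1}\cdots\mathcal U_LS\bigr).
\]
Moreover $\widetilde V(f)\le C|f|_L^2$, so this formula determines $\widetilde V$ in general.
\end{theorem}

\begin{remark}
For a ReLU network with $L\ge2$ we have $c_{L-1}>0$, so $\eta_L$ has full support. At the last layer $\xi>0$ and $\xi(x)\to0$ as $x\to-\infty$. Hence $\widetilde V(\varphi_u)>0$ for $u>0$. In particular the centering condition cannot be dropped from Theorem \ref{thm:centered}.
\end{remark}

\subsection{Discussion}
Under Assumption A2 the measure $\mu_L$ depends on each activation only through $b$. The variance depends on more. For $L=1$ and Gaussian entries, Theorem \ref{thm:centered} gives
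\[
\Var\tr K_1\to\gamma_1\Var\bigl(\sigma_1(g)^2\bigr)+2\gamma_0(1+\gamma_1)\bigl(\tfrac12\E(g^2-1)\sigma_1(g)^2\bigr)^2 .
\]
If $\sigma_1(W_1Z_0)$ is replaced by $bW_1Z_0$ plus independent Gaussian noise of variance $s$, the limit is instead $2\gamma_1+2\gamma_0(1+\gamma_1)b^4$. So Gaussian equivalence does not extend to fluctuations.

We center by the expectation and do not compute its term of order one. We also do not identify the scale of fluctuations when $\widetilde V$ vanishes but Assumption A2 fails, as happens for a single ReLU layer without bias.

\section{Proofs}\label{sec:proofs}

When a layer $\ell$ is fixed, we write $m=n_\ell$, $w_i$ for the rows of $W_\ell$, and $y_i=\sigma_\ell(Z_{\ell-1}^Tw_i+B_\ell(i)\1)$. Thus $K_\ell=m^{-1}\sum_iy_iy_i^T$. We denote by $\E'$ the conditional expectation given the earlier layers, and by $\E_i$ the one given also $w_k,B_\ell(k)$ for $k\le i$.

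\subsection{Auxiliary lemmas}
Dimension-free concentration implies the Poincar\'e inequality \cite{GRS}, which tensorizes and implies its $L^p$ versions \cite{Mi}. Thus, if $\Phi$ is a locally Lipschitz function of the entries, of polynomial growth, and $|\nabla\Phi|$ is its local Lipschitz constant, then
\begin{equation}\label{eq:P}
\|\Phi-\E\Phi\|_p\le C_p\bigl\||\nabla\Phi|\bigr\|_p,\qquad p\ge2 .
\end{equation}
Let $w=(w_a)$ be a row of $W_\ell$, $\ell\ge1$. Bessel's inequality gives, for any random vector $\zeta$,
\begin{equation}\label{eq:B}
\|\E w\zeta^T\|_{HS}^2\le\E\|\zeta\|^2 .
\end{equation}
Taylor's formula gives the usual cumulant expansions, also for vector-valued $\psi$:
\begin{equation}\label{eq:cum}
\E w_a\psi(w_a)=\E\psi'(w_a)+O(\|\psi''\|_\infty)=\E\psi'(w_a)+\tfrac{\kappa_\ell}6\E\psi'''(w_a)+O(\|\psi^{(4)}\|_\infty).
\end{equation}
By \cite{CFP}, the Poincar\'e inequality provides a Stein kernel $\tau\in L^2$, which satisfies $\E w_a\psi(w_a)=\E\tau(w_a)\psi'(w_a)$. By symmetry we may take it even. For $z_a\in\R^k$, $k\le2$, the conditional expectation of $\sum_a\tau(w_a)z_az_a^T$ given $h=\sum_aw_az_a$ is a Stein kernel of $h$. The $L^2$ distance of a Stein kernel from the identity bounds the Wasserstein distance $\mathcal W_2$ to the standard Gaussian law \cite[Proposition 3.1]{LNP}. For $k=1$ it also bounds half of the total variation distance \cite[Chapter 3]{NP}. Hence, for a fixed positive definite $\mathsf C$,
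\begin{equation}\label{eq:stein}
\mathcal W_2(h,\mathcal N(0,\mathsf C))\le C\Bigl\|\sum_az_az_a^T-\mathsf C\Bigr\|+C\Bigl(\sum_a\|z_a\|^4\Bigr)^{1/2},
\end{equation}
and the same bound holds in total variation if $k=1$.

The following four lemmas are proved in the Appendix.

\begin{lemma}\label{le:apriori}
Under A1, $Z_\ell(a,j)=O_*(n^{-1/2})$, $K_\ell(j,k)=c_\ell+\delta_{jk}+O_*(n^{-1/2})$ and $\|\oZ_\ell\|=O_*(1)$. Under A2 also $\|Z_\ell\|=O_*(1)$.
\end{lemma}

\begin{lemma}\label{le:var}
Under A1 there is $\Lambda=O_*(1)$ such that $\Var\Phi\le\E\Lambda^2|\nabla\Phi|^2$ for every locally Lipschitz function $\Phi$ of $(Z_0,\dots,Z_L)$ of polynomial growth. Here $|\nabla\Phi|$ refers to the Hilbert--Schmidt norm. Under A2 the right-hand side may be divided by $n$.
\end{lemma}

\begin{lemma}\label{le:flat}
Let $u\ge0$ and $k\in\{0,1\}$. Under A1, the diagonal part of $(I+u\oK_\ell)^{-1}\oK_{\ell-1}^k$ differs from its normalized trace times $I$ by a matrix with $\E\|\cdot\|_{HS}^2=O(1)$. Under A2 the same holds for $(I+uK_\ell)^{-1}K_{\ell-1}^k$ and for $Z_{\ell-1}(I+uK_\ell)^{-1}Z_{\ell-1}^T$.
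\end{lemma}

\begin{lemma}\label{le:mean}
Under A2, $n^{-1/2}\E'\1^Ty_1\to0$ in $L^2$ at every layer.
\end{lemma}

\subsection{A single neuron}
Put $\eps=n^{-2/5}$. In this subsection $Z$ is a sequence of deterministic $d\times n$ matrices, $n/d\to\gamma$, $K=Z^TZ$, and
\begin{equation}\label{eq:good}
\|Z\|\le C,\qquad\max_{a,j}|Z_{aj}|\le\eps,\qquad\max_{j,k}|K_{jk}-\delta_{jk}|\le\eps .
\end{equation}
Let $w\in\R^d$ be a row of $W_\ell$, $\ell\ge1$, and $\kappa=\kappa_\ell$. Let $\sigma$ be Lipschitz with $\E\sigma(g)=0$. Let $A$ be deterministic and symmetric, with
\begin{equation}\label{eq:A}
\|A\|\le C,\qquad\diag A\approx a_0I,\qquad\diag(AK)\approx a_1I .
\end{equation}
For a fixed $\beta\in\R$ put
\[
h=Z^Tw,\qquad y=\sigma(h),\qquad F=y^TAy+\beta\1^Ty,\qquad\zeta=\sigma'(h)\circ(Ay+\tfrac\beta2\1),
\]
so that $\nabla_wF=2Z\zeta$. We add $\beta\sigma$ to the function $\chi$ in \eqref{eq:brs} and \eqref{eq:Q}, and write $\Sigma=b^2K+sI$.

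\begin{prop}\label{prop:neuron}
In this setting the following hold.
\begin{enumerate}
\item[(a)] $\E yy^T\approx\Sigma$.
\item[(b)] $\E w\zeta^T\approx Z(b^2A+\lambda_2I)$.
\item[(c)] Suppose also that $\diag(ZZ^T)\approx\gamma I$, $\diag(ZAZ^T)\approx\gamma a_1I$, and
\[
n^{-1}\tr AK^2\to a_2,\qquad n^{-1}\tr K^2\to1+\varrho,\qquad n^{-1}\1^TK\1\to\omega .
\]
Then $\Var F=2\tr(A\Sigma A\Sigma)+n\mathcal Q(a)+o(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:P} and \eqref{eq:B}, a change of $\zeta$ by $o(\sqrt n)$ in $L^2$ affects neither (b) nor (c). So we may assume that $A=a_0I+A_\circ$, where $A_\circ$ has zero diagonal. Put $a_*=a_1-a_0$, so that $\diag(A_\circ K)\approx a_*I$. By \eqref{eq:stein}, $\|\E y\|\le C\eps\sqrt n=Cn^{1/10}$.

\smallskip\noindent\textbf{1. Approximation of $\sigma$.}
By \eqref{eq:stein} and the moment bounds, $\E\psi(h_j)\to\E\psi(g)$ uniformly in $j$, for every measurable $\psi$ of polynomial growth. Let $\tilde\sigma$ be another centered function, with derivative of polynomial growth and $\delta=\|(\sigma'-\tilde\sigma')(g)\|_4\le1$. Then
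\[
\zeta-\tilde\zeta=(\sigma'-\tilde\sigma')(h)\circ(Ay+\tfrac\beta2\1)+\tilde\sigma'(h)\circ A(y-\tilde y).
\]
The gradient of $(Ay)_j$ has squared norm at most $C\sum_kA_{jk}^2\sigma'(h_k)^2$. So by \eqref{eq:P} the centered coordinates of $Ay$ have $L^4$ norm at most $C$. Likewise those of $A(y-\tilde y)$ have $L^4$ norm at most $C\delta+o(1)$. The means of both vectors are $\approx0$. H\"older's inequality gives
\begin{equation}\label{eq:approx}
\E\|\zeta-\tilde\zeta\|^2+\E\|y-\tilde y\|^2\le C\delta^2n+o(n).
\end{equation}
This controls the change in (b) and (c). It also controls (a), since the covariance matrices of $y$ and $\tilde y$ are bounded when $\tilde\sigma$ is Lipschitz, and $\|\E xx'^T\|_{HS}^2\le\|\E xx^T\|\,\E\|x'\|^2$ for random vectors $x,x'$. The right-hand sides of (a)--(c) are continuous in $\sigma$ for the $L^4$ Gaussian norm. We may therefore assume that $\sigma\in C_b^\infty$, i.e., that $\sigma$ and all its derivatives are bounded.

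\smallskip\noindent\textbf{2. Proof of (a) and (b).}
For $\psi_1,\psi_2\in C_b^\infty$ and $j\ne k$,
\begin{equation}\label{eq:pair}
\E\psi_1(h_j)=\E\psi_1(g)+O(\eps),\qquad\Cov(\psi_1(h_j),\psi_2(h_k))=K_{jk}\,\E\psi_1'(g)\,\E\psi_2'(g)+O(\eps^2).
\end{equation}
Indeed, three moments of $w_a$ are Gaussian, so Lindeberg's replacement costs $O(\sum_aZ_{aj}^4+Z_{ak}^4)=O(\eps^2)$. For Gaussian $w$ one expands in the covariance matrix of $(h_j,h_k)$. As $n\eps^2=o(\sqrt n)$, part (a) follows.

Let $H_p$ be the monic Hermite polynomials and $\hat\psi_p=\E\psi(g)H_p(g)/p!$. Put $\phi=a_0\sigma^2+\beta\sigma$ and $\psi=\phi+2a_*b\,r'$. From $tH_q=H_{q+1}+qH_{q-1}$ we get
\begin{equation}\label{eq:chi}
a_0b^2t^2+\chi(t)=\phi(t)+2a_*b\,t\,r(t)=\psi(t)+2a_*b\sum_{q\ge2}\hat\sigma_qH_{q+1}(t).
\end{equation}
In particular $\hat\psi_1=2\lambda_1$ and $\hat\psi_2=a_0b^2+\lambda_2$. Let $J$ be the Jacobian of $\zeta$ with respect to $h$. Then $J_{jk}=A_{jk}\sigma'(h_j)\sigma'(h_k)$ for $j\ne k$, and
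\[
\zeta_j=\tfrac12\phi'(h_j)+\sigma'(h_j)(A_\circ y)_j,\qquad J_{jj}=\tfrac12\phi''(h_j)+\sigma''(h_j)(A_\circ y)_j .
\]
By \eqref{eq:pair},
\[
\E\sigma''(h_j)(A_\circ y)_j=b\,\E\sigma'''(g)\,(A_\circ K)_{jj}+O\bigl(\sqrt n\eps^2+|(A_\circ\E y)_j|\bigr),
\]
and similarly with $\sigma'$ in place of $\sigma''$. Therefore
\begin{equation}\label{eq:J}
\E\zeta\approx\lambda_1\1,\qquad\E J\approx b^2A+\lambda_2I .
\end{equation}
Write $\partial_a=\partial/\partial w_a$. We have $\|y\|\le C\sqrt n$ and $\|\partial_a^ky\|\le C\eps^{k-1}$ for $k\ge1$, while the coordinates of $\partial_a^k\sigma'(h)$ are $O(\eps^k)$. The Leibniz rule gives the deterministic bounds
\begin{equation}\label{eq:der}
\|\partial_a^k\zeta\|\le Cn^{1/10}\eps^{k-1},\qquad|\partial_a^{k+1}F|\le Cn^{1/10}\eps^{k-1},\qquad k\ge0 .
\end{equation}
By \eqref{eq:cum}, each row of $\E w\zeta^T-Z\,\E J$ has norm $O(n^{1/10}\eps)=o(1)$. This proves (b).

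\smallskip\noindent\textbf{3. Reduction of (c) to Gaussian weights.}
Let $w^t=\sqrt t\,w+\sqrt{1-t}\,w^0$, where $w^0$ is an independent standard Gaussian vector. Both \eqref{eq:P} and Step 2 hold for $w^t$, uniformly in $t$. By \eqref{eq:cum},
\[
\frac d{dt}\E\Phi(w^t)=\frac{\kappa t}{12}\sum_a\E\partial_a^4\Phi(w^t)+O\Bigl(\sum_a\|\partial_a^5\Phi\|_\infty\Bigr).
\]
For $\Phi=F$ this shows that $\E F$ changes by $O(n^{3/10})$. Now take $\Phi=F_0^2$, where $F_0=F-\E F(w^0)$. Since $|F_0|\le Cn$, \eqref{eq:der} bounds the remainder by $O(n^{9/10})$. Next,
\[
\partial_a^4\Phi=2F_0\,\partial_a^4F+8\,\partial_aF\,\partial_a^3F+6(\partial_a^2F)^2 .
\]
As $\E|F_0|\le C\sqrt n$ and $\|\nabla F\|\le C\sqrt n$, the first two terms contribute $o(n)$ after summation over $a$. The gradient of $\partial_a^2F$ is $2Z\partial_a^2\zeta$, so the variance of $\partial_a^2F$ tends to zero. Its mean is $2(Z\,\E J\,Z^T)_{aa}$. By \eqref{eq:J} and the hypotheses of (c),
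\[
\sum_a\E(\partial_a^2F)^2=4n\gamma(b^2a_1+\lambda_2)^2+o(n).
\]
Integration in $t$ gives $\Var F(w)=\Var F(w^0)+n\kappa\gamma(b^2a_1+\lambda_2)^2+o(n)$. This is the last term of \eqref{eq:Q}.

\smallskip\noindent\textbf{4. Gaussian weights.}
Normalizing the columns of $Z$ changes $\nabla F$ by at most $C\eps\sqrt n(1+\max_j|h_j|)$ and preserves the hypotheses, with $C\eps$ in place of $\eps$. So let $K_{jj}=1$. Polynomials are dense in Gaussian $L^4$, so by \eqref{eq:approx} we may take $\sigma$ to be a centered polynomial. The Hadamard powers of $K$ satisfy
\begin{equation}\label{eq:had}
\|K^{\circ e}\|\le\|K\|\quad(e\ge1),\qquad K^{\circ e}\approx I\quad(e\ge2).
\end{equation}
We use Wick products and their product and diagram formulas \cite[Chapter 3]{J}. For $p,q\ge1$ put $Q_{p,q}(N)=\sum_{j,k}N_{jk}\,{:}h_j^ph_k^q{:}$. Then
\[
\E Q_{p,q}(N)^2\le(p+q)!\tr(N^TK^{\circ p}NK^{\circ q})\le C\|N\|_{HS}^2 .
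\]
In $y^TA_\circ y$ substitute
\[
H_p(h_j)H_q(h_k)=\sum_ee!\binom pe\binom qeK_{jk}^e\,{:}h_j^{p-e}h_k^{q-e}{:}\,.
\]
The terms with $1\le e<\min(p,q)$ are negligible, because $A_\circ\circ K^{\circ e}\approx0$. Those with $e=p=q$ are constant. Those with $e=p<q$ are multiples of $\sum_k(A_\circ K^{\circ p})_{kk}H_{q-p}(h_k)$, whose coefficient vector is $\approx a_*\1$ if $p=1$ and $\approx0$ otherwise. The case $e=q<p$ is symmetric. So, up to a constant and an error $o(\sqrt n)$ in $L^2$,
\[
F=F_1+F_2,\qquad F_1=\sum_{p,q\ge1}\hat\sigma_p\hat\sigma_qQ_{p,q}(A_\circ),\qquad F_2=\sum_k\psi(h_k).
\]
Since $\sum_{j\ne k}|K_{jk}|^3=o(n)$,
\[
n^{-1}\Var F_2=n^{-1}\sum_{e\ge1}e!\,\hat\psi_e^2\,\1^TK^{\circ e}\1\to\Var\psi(g)+(\omega-1)\hat\psi_1^2+2\varrho\hat\psi_2^2 .
\]
Next, $\E Q_{p,q}(A_\circ)F_2=(p+q)!\,\hat\psi_{p+q}\tr(K^{\circ p}A_\circ K^{\circ q})$. With $a_{**}=a_2-a_0(1+\varrho)$, \eqref{eq:had} yields
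\[
n^{-1}\Cov(F_1,F_2)\to2b^2\hat\psi_2a_{**}+2a_*b\sum_{q\ge2}(q+1)!\,\hat\sigma_q\hat\psi_{q+1}.
\]
Finally, $\E Q_{p,q}(A_\circ)Q_{p',q'}(A_\circ)$ is the sum of
\[
\frac{p!\,q!\,p'!\,q'!}{e_1!\,e_2!\,e_3!\,e_4!}\;\Xi,\qquad\Xi=\sum_{j\ne k,\ j'\ne k'}A_{jk}A_{j'k'}K_{jj'}^{e_1}K_{jk'}^{e_2}K_{kj'}^{e_3}K_{kk'}^{e_4},
\]
over $e_1+e_2=p$, $e_3+e_4=q$, $e_1+e_3=p'$, $e_2+e_4=q'$. There are three cases.

\emph{No exponent vanishes.} For $j'\ne k'$ we have $\sum_jK_{jj'}^2K_{jk'}^2\le C\eps^2$. Hence the sum over $j,k$ is $O(\eps^2)$, and $|\Xi|\le C\eps^2\sum|A_{j'k'}|\le C\eps^2n^{3/2}=o(n)$.

\emph{Exactly one vanishes}, say $e_2$. Then $\Xi=\sum_{k,j'}K_{kj'}^{e_3}(A_\circ K^{\circ e_1})_{kj'}(K^{\circ e_4}A_\circ)_{kj'}$. The terms with $k\ne j'$ contribute $O(\eps n)$. The others give $na_*^2+o(n)$ if $e_1=e_4=1$, and $o(n)$ otherwise. When $e_1=e_4=1$ we have $p=q'=1$ and $p'=q\ge2$, and the weight is $q\cdot q!$. There are four choices of the vanishing exponent.

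\emph{Two vanish.} These are $e_2,e_3$ or $e_1,e_4$. Then $\Xi=\tr(A_\circ K^{\circ p}A_\circ K^{\circ q})$, with weight $p!\,q!$.

Using \eqref{eq:had} in the last case, we obtain
\[
\Var F_1=2\tr(A_\circ\Sigma A_\circ\Sigma)+4na_*^2b^2\sum_{q\ge2}q\cdot q!\,\hat\sigma_q^2+o(n).
\]
We add the three contributions and use \eqref{eq:chi} together with $s=\sum_{q\ge2}q!\,\hat\sigma_q^2$. Up to $o(1)$,
\[
\frac{\Var F}n=\frac2n\tr(A_\circ\Sigma A_\circ\Sigma)+\Var\bigl(a_0b^2g^2+\chi(g)\bigr)-4b^2sa_*^2+4b^2\hat\psi_2a_{**}+(\omega-1)\hat\psi_1^2+2\varrho\hat\psi_2^2 .
\]
Now substitute $\hat\psi_1=2\lambda_1$, $\hat\psi_2=a_0b^2+\lambda_2$, and
\begin{gather*}
\Var(a_0b^2g^2+\chi(g))=2a_0^2b^4+4a_0b^2\lambda_2+\Var\chi(g),\\
\tfrac1n\tr(A_\circ\Sigma A_\circ\Sigma)=\tfrac1n\tr(A\Sigma A\Sigma)-2a_0(b^4a_{**}+2b^2sa_*)-a_0^2\bigl((b^2+s)^2+b^4\varrho\bigr)+o(1).
\end{gather*}
This gives (c) with $\kappa=0$, and completes the proof.
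\end{proof}

In the next lemma we add the common part of the input. Let $Z$ and $A$ be as above, and let $v\in\R^d$ satisfy $\max_a|v_a|\le\eps$, $\|v\|^2\to c_{\ell-1}$ and $\max_j|(Z^Tv)_j|\to0$. Put $\he=\langle w,v\rangle+B_\ell(1)$, which converges in law to $\eta=\eta_\ell$. Let $y^x,\zeta^x$ and $b(x),s(x),\lambda_i(x)$ correspond to $\sigma^x=\sigma_\ell(x+\cdot)-M_\ell(x)$.

\begin{lemma}\label{le:shift}
\textup{(a)} We have $n^{-1}\1^Ty^{\he}=o_*(1)$, and for deterministic $N$ with $\|N\|\le C$,
\[
n^{-1}\langle y^{\he},Ny^{\he}\rangle=n^{-1}\tr N\bigl(b(\he)^2K+s(\he)I\bigr)+o_*(1).
\]
\textup{(b)} If $\vartheta$ is smooth, and it and its derivatives grow at most linearly, then
\[
\E\,\vartheta(\he)\,w(\zeta^{\he})^T\approx Z\,\E\bigl[\vartheta(\eta)(b(\eta)^2A+\lambda_2(\eta)I)\bigr]+\E[(\vartheta\lambda_1)'(\eta)]\,v\1^T .
\]
\end{lemma}

\begin{proof}
For fixed $x$ in place of $\he$, part (a) follows from Proposition \ref{prop:neuron}(a) and \eqref{eq:P}. Since $\|y^x-y^{x'}\|\le C\sqrt n|x-x'|$ and $\he=O_*(1)$, rounding $\he$ to a finite grid proves it in general.

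For (b), suppose first that $\sigma_\ell\in C_b^\infty$. Take any deterministic $P$ with $\|P\|_{HS}\le1$. For fixed $x$ let $\Phi=w^TP(\zeta^x-\lambda_1(x)\1)$. The coordinates of $A(y^x-\E y^x)$ are $O_*(1)$ and $\|\E y^x\|\le Cn^{1/10}$, so $\|J\|=O_*(n^{1/10})$. By \eqref{eq:P} and \eqref{eq:J},
\[
\Var\Phi\le C\E\|P(\zeta^x-\lambda_1(x)\1)\|^2+C\E\|J\|^2\|P^Tw\|^2\le C\|\E\zeta^x-\lambda_1(x)\1\|^2+Cn^{1/5}=o(n).
\]
Proposition \ref{prop:neuron}(b) gives $\E\Phi$. So, up to $o(\sqrt n)$ in $L^2$,
\[
w^TP\zeta^x=\tr\bigl(P^TZ(b(x)^2A+\lambda_2(x)I)\bigr)+\lambda_1(x)\,w^TP\1 .
\]
Both sides are Lipschitz in $x$ with constant $O_*(\sqrt n)$, so by rounding we may put $x=\he$. Multiply by $\vartheta(\he)$ and take expectations. By Taylor's formula, as in \eqref{eq:cum}, we have $\|\E(\vartheta\lambda_1)(\he)w-\E(\vartheta\lambda_1)'(\he)v\|=O(\eps)$. As $P$ was arbitrary, (b) follows.

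In general, choose $\tilde\sigma\in C_b^\infty$ with $\|\tilde\sigma'\|_\infty\le\|\sigma_\ell'\|_\infty$, such that $\tilde\sigma\to\sigma_\ell$ locally uniformly and $\tilde\sigma'\to\sigma_\ell'$ almost everywhere. The coefficients on the right of (b) converge. By \eqref{eq:B} it suffices to show that $\limsup_nn^{-1}\E\vartheta(\he)^2\|\zeta^{\he}-\tilde\zeta^{\he}\|^2$ tends to zero. Split $\zeta-\tilde\zeta$ as in Step 1 above. By \eqref{eq:stein}, $\he+h_j$ converges to $\eta+g$ in total variation, uniformly in $j$. This handles all the terms except $(\sigma_\ell'-\tilde\sigma')(\he\1+h)\circ Ay^{\he}$.

For this term fix $\delta>0$ and round $\he$ to a sufficiently fine and long finite grid. We obtain $Ay^{\he}=U+U'$, where $\max_j\|U_j\|_8\le C_\delta$ and $\|U'\|$ has $L^4$ norm at most $\delta\sqrt n$ for large $n$. The contribution of $U$ tends to zero by H\"older's inequality. That of $U'$ is $O(\delta^2)$, since $\sigma_\ell'-\tilde\sigma'$ is uniformly bounded.
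\end{proof}

Proposition \ref{prop:neuron} and Lemma \ref{le:shift} hold for arbitrary sequences. So they also apply, with convergence in probability, to random $Z,A,N,v$ which are independent of the neuron and satisfy the hypotheses in probability, the norms being tight. By Lemma \ref{le:apriori} we may take $Z=\oZ_{\ell-1}$ and $v=v_{\ell-1}$, and under A2 also $Z=Z_{\ell-1}$.

At layer $0$ we need only the statements on quadratic forms. They are elementary there, since $\Var(w^TAw)=2\tr A^2+\kappa_0\sum_jA_{jj}^2$, in agreement with $\mathcal Q_0(a)=\kappa_0a_0^2$.

\subsection{The limiting spectral distribution}
We prove Proposition \ref{prop:lsd} by induction on $\ell$, together with the following lemma. Put $\he_i=\langle w_i,v_{\ell-1}\rangle+B_\ell(i)$ and
\[
G=(I+u\oK_\ell)^{-1},\qquad\bar G=\bigl(I+u(\bb\oK_{\ell-1}+\sfs I)\bigr)^{-1},\qquad\xi_i=m^{-1}y_i^T\Pi G_i\Pi y_i ,
\]
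where $G_i$ is $G$ with the $i$-th neuron removed. Note that $G-G_i$ has rank at most one and norm at most one.

\begin{lemma}\label{le:equiv}
We have $\xi_i=\xi(\he_i)+o_*(1)$. If $N$ depends only on the earlier layers and $\|N\|=O_*(1)$, then $n^{-1}\tr N(G-\bar G)=o_*(1)$. In particular $\E'G\approx\bar G$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lsd} and Lemma \ref{le:equiv}]
The system \eqref{eq:system} has the form $(a_0,a_1)=\mathsf F(a_0,a_1)$. The map $\mathsf F$ is continuous and non-decreasing on $[0,\infty)^2$, with values in a compact subset of $(0,\infty)^2$, so it has a fixed point. Also $\mathsf F(ta)<t\mathsf F(a)$ coordinatewise for $t>1$. If $a,a'$ are fixed points and the least $t$ with $a'\le ta$ exceeds $1$, then $a'\le\mathsf F(ta)<ta$, a contradiction. So the fixed point is unique.

Let $\alpha_k=n^{-1}\E'\tr(\oK_{\ell-1}^kG)$ for $k=0,1$. A superscript $\alpha$ will mean that $\alpha$ is used in place of $a$. By Lemma \ref{le:var}, $n^{-1}\tr(\oK_{\ell-1}^kG)=\alpha_k+o_*(1)$. Lemma \ref{le:shift}(a) then gives $\xi_i=\xi^\alpha(\he_i)+o_*(1)$. We use the identity $G\Pi y_i=G_i\Pi y_i/(1+u\xi_i)$, the same lemma, and the law of large numbers for the conditionally independent $\he_i$. They give
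\[
\frac1n\tr(N\oK_\ell G)=\frac1m\sum_i\frac{n^{-1}y_i^T\Pi G_iN\Pi y_i}{1+u\xi_i}=\frac1n\tr\bigl(N(\bb^\alpha\oK_{\ell-1}+\sfs^\alpha I)G\bigr)+o_*(1).
\]
Since $G-\bar G^\alpha=u\bar G^\alpha(\bb^\alpha\oK_{\ell-1}+\sfs^\alpha I-\oK_\ell)G$, it follows that $n^{-1}\tr N(G-\bar G^\alpha)=o_*(1)$. Taking $N=I$ and $N=\oK_{\ell-1}$, we get $\alpha=\mathsf F(\alpha)+o_*(1)$ from the induction hypothesis. So $\alpha\to(a_0,a_1)$ in probability, by compactness and uniqueness. This proves the first two claims of the lemma. For the third take $N=\E'G-\bar G$ and apply $\E'$.

In particular $n^{-1}\tr G\to a_0(u)$ for every $u$. As $\|\oK_\ell\|$ is tight, the spectral measure of $\oK_\ell$ converges to a compactly supported law. So does that of $K_\ell$, since $K_\ell-\oK_\ell$ has rank at most two.
\end{proof}

\subsection{Centered activation functions}\label{ss:centered}
We prove Theorem \ref{thm:centered} for test functions in $\mathcal A$. Fix $\ell$ and write $Z=Z_{\ell-1}$, $K=K_{\ell-1}$, $\Sigma=b^2K+sI$. In this subsection we drop the projection $\Pi$:
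\[
G=(I+uK_\ell)^{-1},\qquad\bar G=(I+u\theta\Sigma)^{-1},\qquad\xi_i=m^{-1}y_i^TG_iy_i .
\]
Under A2 this changes the matrices by perturbations of bounded rank and norm $O_*(1)$, so the trace estimate of Lemma \ref{le:equiv} remains true. Let $N$ depend only on the earlier layers and the other neurons, with $\|N\|=O_*(1)$. By \eqref{eq:P} and Proposition \ref{prop:neuron}(a),
\begin{equation}\label{eq:quad}
y_i^TNy_i-\tr(N\,\E'y_iy_i^T)=O_*(\sqrt n),\qquad m^{-1}y_i^TNy_i=m^{-1}\tr N\Sigma+o_*(1).
\end{equation}
In particular $(1+u\xi_i)^{-1}=\theta+o_*(1)$.

\smallskip\noindent\textbf{1. The hypotheses of Proposition \ref{prop:neuron}.}
By Proposition \ref{prop:lsd} and Lemma \ref{le:apriori}, $n^{-1}\tr K_\ell^2\to1+\varrho_\ell$ in probability. By Lemma \ref{le:flat} with $u=0$, $\diag(ZZ^T)\approx\gamma_{\ell-1}I$.

We check by induction that $n^{-1}\1^TK_\ell\1\to\omega_\ell$ in probability. By Lemma \ref{le:var} this variable has variance $O(1/n)$. Its conditional mean is $n^{-1}\E'(\1^Ty_1)^2$, which equals $1$ for $\ell=0$. For $\ell\ge1$ it tends to $\omega_\ell$, by Lemma \ref{le:mean} and Proposition \ref{prop:neuron}(c) with $A=0$, $\beta=1$.

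Finally, by Lemmas \ref{le:flat} and \ref{le:equiv} and Jensen's inequality, the matrices $\E_{i-1}G_i$ satisfy all the hypotheses on $A$, with $a=a(u)$, uniformly in $i$.

\smallskip\noindent\textbf{2. The conditional expectation.}
We claim that for $\ell\ge1$ and $f\in\mathcal A$,
\begin{equation}\label{eq:back}
\Var\bigl(\E'\tr f(K_\ell)-\tr(\mathcal T_\ell f)(K_{\ell-1})\bigr)\to0 .
\end{equation}
It is enough to take $f=\varphi_u$. Write $\E'\tr\varphi_u(K_\ell)=\Phi(Z)$. The map $Z\mapsto Z_\ell$ is $C\|W_\ell\|/\sqrt m$-Lipschitz, and the gradient of $\tr\varphi_u(Z_\ell^TZ_\ell)$ in $Z_\ell$ has norm at most $2\|Z_\ell\|_{HS}$. So $\Phi$ is locally Lipschitz and $|\nabla\Phi|=O_*(\sqrt n)$.

With probability tending to one no column of $Z$ vanishes. Then the coordinates of $Z^Tw_i$ have densities, so $\Phi$ is differentiable at $Z$ and we may differentiate under the expectation:
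\[
\nabla\Phi=2\,\E'\,w_1\bigl(\sigma_\ell'(Z^Tw_1)\circ Gy_1\bigr)^T=2\,\E'\,\frac{w_1\bigl(\sigma_\ell'(Z^Tw_1)\circ G_1y_1\bigr)^T}{1+u\xi_1}.
\]
By \eqref{eq:B}, replacing $(1+u\xi_1)^{-1}$ with $\theta$ costs $o_*(\sqrt n)$. Then $G_1$ may be replaced with $\E'G_1$, by independence. Proposition \ref{prop:neuron}(b) and $\E'G_1\approx\bar G$ give
\[
\nabla\Phi\approx2\theta Z(b^2\bar G+\lambda_2I)=2Z\Bigl(\frac{\bb}{1+u\sfs}(I+u_-K)^{-1}+\theta\lambda_2I\Bigr)=\nabla\tr(\mathcal T_\ell\varphi_u)(Z^TZ).
\]
So the difference in \eqref{eq:back} has local Lipschitz constant $o_*(\sqrt n)$, and Lemma \ref{le:var} proves the claim.

\smallskip\noindent\textbf{3. The martingale of one layer.}
Removing the $i$-th neuron decreases $\tr\varphi_u(K_\ell)$ by $\varphi_u(\xi_i)$. Let $\bar\xi_i=m^{-1}\tr(G_i\,\E'y_iy_i^T)$, which does not depend on $w_i$. By \eqref{eq:quad} and Taylor's formula,
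\[
\varphi_u(\xi_i)=\varphi_u(\bar\xi_i)+\theta(\xi_i-\bar\xi_i)+o_*(n^{-1/2}).
\]
Apply $\E_i-\E_{i-1}$ and sum over $i$. The errors are orthogonal, so
\begin{equation}\label{eq:mart}
\tr\varphi_u(K_\ell)-\E'\tr\varphi_u(K_\ell)=\sum_{i=1}^mD_{\ell,i}(\varphi_u)+o(1)\quad\text{in }L^2,
\end{equation}
where
\[
D_{\ell,i}(\varphi_u)=m^{-1}\bigl(y_i^TA_iy_i-\E_{i-1}y_i^TA_iy_i\bigr)=O_*(n^{-1/2}),\qquad A_i=\theta\,\E_{i-1}G_i .
\]
Let primes refer to a second parameter $u'$. Polarizing Proposition \ref{prop:neuron}(c), we get
\begin{equation}\label{eq:condcov}
m\,\E_{i-1}D_{\ell,i}(\varphi_u)D_{\ell,i}(\varphi_{u'})=\frac2m\tr(\Sigma A_i\Sigma A_i')+\gamma_\ell\theta\theta'\mathcal Q_\ell(a(u),a(u'))+o_*(1).
\end{equation}

To evaluate the trace, let $\widetilde G$ be the resolvent with parameter $u'$ in which $w_i,\dots,w_m$ are replaced by independent copies. Put
\[
T=m^{-1}\tr(\Sigma G\Sigma\widetilde G),\qquad T_0=m^{-1}\tr(\Sigma\bar G\Sigma\bar G').
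\]
Then $m^{-1}\tr(\Sigma A_i\Sigma A_i')=\theta\theta'\E_{i-1}T+o_*(1)$ and $\theta\theta'T_0=\Gamma+o_*(1)$. The identity $G-\bar G=u\bar G(\theta\Sigma-K_\ell)G$ and Lemma \ref{le:equiv} give
\[
T-T_0=\frac{u\theta}m\sum_{k=1}^m\Bigl(\frac1m\tr(G\Sigma\widetilde G\Sigma\bar G\Sigma)-\frac1my_k^TG_k\Sigma\widetilde G\Sigma\bar Gy_k\Bigr)+o_*(1).
\]
For $k\ge i$ the bracket is $o_*(1)$, by \eqref{eq:quad}. For $k<i$ substitute
\[
\widetilde G=\widetilde G_k-\frac{u'}m\bigl(\theta'+o_*(1)\bigr)\widetilde G_ky_ky_k^T\widetilde G_k .
\]
By \eqref{eq:quad} and Lemma \ref{le:equiv}, the bracket then equals $u'\theta'TT_0+o_*(1)$. Hence $T=T_0+\frac imuu'\Gamma\,T+o_*(1)$. Since $uu'\Gamma<1$,
\[
\theta\theta'T=\frac{\Gamma}{1-\frac imuu'\Gamma}+o_*(1).
\]
Summing \eqref{eq:condcov} over $i$ and extending by linearity, we conclude that for $f\in\mathcal A$,
\begin{equation}\label{eq:qv}
\sum_i\E_{i-1}D_{\ell,i}(f)^2=\mathcal V_\ell(f,f)+o_*(1).
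\end{equation}

\smallskip\noindent\textbf{4. Conclusion.}
Apply \eqref{eq:mart} and \eqref{eq:back} for $\ell=L,\dots,1$, and \eqref{eq:mart} for $\ell=0$. We obtain
\[
\sum_\ell\bigl(\tr f_\ell(K_\ell)-\E\tr f_\ell(K_\ell)\bigr)=\sum_{\ell=0}^L\sum_{i=1}^{n_\ell}D_{\ell,i}(\tilde f_\ell)+o(1)\quad\text{in }L^2 .
\]
The double sum is a martingale for the filtration which reveals the rows of $W_0,\dots,W_L$ in order. The fourth moments of its increments sum to $O(1/n)$. By \eqref{eq:qv}, the sum of its conditional variances tends to $V$ in $L^1$. The martingale central limit theorem \cite[Theorem 35.12]{Bi} finishes the proof. \qed

\subsection{General Lipschitz activation functions and biases}\label{ss:general}
We prove Theorem \ref{thm:general} for $f$ in the span of the $\varphi_u$, $u>0$. By interlacing, $\tr\varphi_u(K_L)-\tr\varphi_u(\oK_L)$ lies between $0$ and $\varphi_u(\|K_L\|)=O_*(\log n)$. So it suffices to treat the statistics $S_u$ and $S_*$. We write $S^{(\ell)}$ for the value of $S$ at layer $\ell$, and return to the notation of Lemma \ref{le:equiv}.

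Removing the $i$-th neuron decreases $S_u^{(\ell)}$ by $\varphi_u(\xi_i)$, which equals $\varphi_u(\xi(\he_i))+o_*(1)$. It decreases $S_*^{(\ell)}$ by $\frac nm(\1^Ty_i/n)^2$, which equals $\gamma_\ell M_\ell(\he_i)^2+o_*(1)$ by Lemma \ref{le:shift}(a). Write $\Psi_\ell S=\psi(\eta_\ell)$. As in \eqref{eq:mart},
\begin{equation}\label{eq:mart2}
S^{(\ell)}-\E'S^{(\ell)}=\sum_{i=1}^m\bigl(\psi(\he_i)-\E'\psi(\he_i)\bigr)+o(\sqrt n)\quad\text{in }L^2 .
\end{equation}
The summands are $O_*(1)$, and their conditional variances converge to $\Var\psi(\eta_\ell)$.

Now regard $\E'S^{(\ell)}$ as a function of $Z_{\ell-1}$. As in Step 2 above, it has local Lipschitz constant $O_*(\sqrt n)$ and can be differentiated under the expectation. Put $\sigma'=\sigma_\ell'(Z_{\ell-1}^Tw_1+B_\ell(1)\1)$ and $A=\E'G_1\Pi$. The matrix $A$ is symmetric and $A\approx\bar G$. By Lemma \ref{le:flat} it satisfies \eqref{eq:A} with $K=\oK_{\ell-1}$ and $a=a(u)$. Using \eqref{eq:B} we get
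\begin{align*}
\nabla\E'S_u^{(\ell)}&=2\,\E'\frac{w_1(\sigma'\circ G_1\Pi y_1)^T}{1+u\xi_1}\approx2\,\E'\,\theta(\he_1)\,w_1(\sigma'\circ Ay_1)^T,\\
\nabla\E'S_*^{(\ell)}&=2\,\E'\,\frac{\1^Ty_1}n\,w_1\sigma'^T\approx2\,\E'\,M_\ell(\he_1)\,w_1\sigma'^T .
\end{align*}
Since $A\1=0$, we have $Ay_1=Ay^{\he_1}$, so Lemma \ref{le:shift}(b) applies to the first line with $\beta=0$. It applies to the second with $A=0$ and $\beta=2$, in which case $\lambda_1=M_\ell'$ and $\lambda_2=M_\ell''$. Moreover,
\[
\nabla S_u^{(\ell-1)}=2\oZ_{\ell-1}(I+u\oK_{\ell-1})^{-1},\qquad\nabla S_*^{(\ell-1)}=2v_{\ell-1}\1^T .
\]
In both cases, therefore, $\nabla\E'S^{(\ell)}\approx\nabla(\mathcal U_\ell S)^{(\ell-1)}$. By Lemma \ref{le:var},
\begin{equation}\label{eq:back2}
\Var\bigl(\E'S^{(\ell)}-(\mathcal U_\ell S)^{(\ell-1)}\bigr)=o(n).
\end{equation}
At layer $0$ all these statistics have variance $O(1)$, by \eqref{eq:P}. Iterating \eqref{eq:mart2} and \eqref{eq:back2} and applying the martingale central limit theorem, we obtain the result. \qed

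\subsection{General test functions}
The functions $\varphi_u'(x)=(1+ux)^{-1}$, $u>0$, span a dense subspace of $C[0,R]$ for every $R$, because their divided differences in $u$ near $0$ approximate all monomials. Since $\mu_\ell$ has compact support, the span of the $\varphi_u$, $u>0$, is dense for $|\cdot|_\ell$. It therefore remains to prove
\begin{equation}\label{eq:last}
\limsup_n\Var\tr f(K_\ell)\le C|f|_\ell^2\qquad\text{and}\qquad\limsup_nn^{-1}\Var\tr f(K_\ell)\le C|f|_\ell^2,
\end{equation}
under the hypotheses of Theorems \ref{thm:centered} and \ref{thm:general} respectively. Indeed, applied to the difference between $f$ and an approximating function, these bounds transfer the convergence of both the laws and the variances.

Let $\hat f(t)=f(t^2)$, and let $t_1\ge t_2\ge\dots$ be the singular values of $Z_\ell$. Let $k\ge|\hat f'|$ be continuous and of polynomial growth. By the Hoffman--Wielandt inequality, $\sum_{i\le R}\hat f(t_i)$ has local Lipschitz constant at most $(\sum_{i\le R}k(t_i)^2)^{1/2}$ as a function of $Z_\ell$. In Theorem \ref{thm:general} take $R=n$ and $k=|\hat f'|$, which is bounded, continuous and zero at the origin. The second bound in \eqref{eq:last} then follows from Lemma \ref{le:var} and Proposition \ref{prop:lsd}.

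Under A2, by \eqref{eq:MP} and \cite{SC}, the measure $\mu_\ell$ is absolutely continuous on $(0,\infty)$ and $\mu_\ell\{0\}=\max(\nu_\ell\{0\},1-1/\gamma_\ell)$. Put $R_{-1}=n$. Let $R_\ell=\min(R_{\ell-1},n_\ell)$ if $\sigma_\ell$ is linear, and $R_\ell=\min(n,n_\ell)$ otherwise; in the latter case $s>0$ and $\nu_\ell\{0\}=0$. Then $Z_\ell$ has rank at most $R_\ell$, and $R_\ell/n\to1-\mu_\ell\{0\}$. So $\tr f(K_\ell)$ differs from $\sum_{i\le R_\ell}\hat f(t_i)$ by a constant, and
\[
n^{-1}\sum_{i\le R_\ell}k(t_i)^2=\int_{(0,\infty)}k(\sqrt x)^2\mu_\ell(dx)+o_*(1).
\]
By Lemma \ref{le:var}, the upper limit of the variance is at most $C$ times this integral. Since $\hat f'$ is locally Riemann integrable, we can let $k$ decrease to $|\hat f'|$ almost everywhere. This proves the first bound in \eqref{eq:last} and completes the proofs of both theorems. \qed

\appendix
\section{Additional proofs}

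We use the standard net estimate \cite[Lemma 4.4]{A}: a centered matrix with dimensions $O(n)$, which has subgaussian concentration with constant $\rho'$, has operator norm at most $C_p\rho'\sqrt n$ in $L^p$. In particular $\|W_\ell\|=O_*(\sqrt n)$. Moreover, given the weights and biases, $Z_\ell$ is a Lipschitz function of $W_0$ with constant
\begin{equation}\label{eq:lipX}
Cn_0^{-1/2}\prod_{k=1}^\ell n_k^{-1/2}\|W_k\|=O_*(n^{-1/2}).
\end{equation}

\begin{proof}[Proof of Lemma \ref{le:apriori}]
The case $\ell=0$ is standard, and we proceed by induction. Since $K_{\ell-1}(j,j)=O_*(1)$, we have $y_i(j)=O_*(1)$. Being an average of conditionally independent terms, $K_\ell(j,k)$ is within $O_*(n^{-1/2})$ of $\E'y_1(j)y_1(k)$. Apply \eqref{eq:stein} to columns $j$ and $k$ of $Z_{\ell-1}$ (to one column if $j=k$), with $\mathsf C$ having entries $c_{\ell-1}+\delta_{jk}$. Its right-hand side is $O_*(n^{-1/2})$ by the induction hypothesis. As $\sigma_\ell$ is Lipschitz,
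\[
\E'y_1(j)y_1(k)=c_\ell+\delta_{jk}+O_*(n^{-1/2}),\qquad\E'y_1(j)=\E M_\ell(\eta_\ell)+O_*(n^{-1/2}).
\]
Given the weights and biases, the columns of $Z_\ell$ are identically distributed, so $\oZ_\ell$ is centered. By \eqref{eq:lipX} and the net estimate, $\|\oZ_\ell\|=O_*(1)$.

Under A2, the variable $\1^Ty_i$ has conditional mean $O_*(\sqrt n)$, and is Lipschitz in $w_i$ with constant $C\sqrt n\|Z_{\ell-1}\|=O_*(\sqrt n)$. Hence $\|v_\ell\1^T\|^2=(nm)^{-1}\sum_i(\1^Ty_i)^2=O_*(1)$, and so $\|Z_\ell\|=O_*(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:var}]
Let $\Lambda_\ell$ be the local Lipschitz constant of $Z_\ell$ as a function of all the random entries. Then $\Lambda_0=n_0^{-1/2}$ and
\[
\Lambda_\ell\le Cn_\ell^{-1/2}\bigl(\|Z_{\ell-1}\|+\sqrt n+\|W_\ell\|\Lambda_{\ell-1}\bigr),
\]
where the term $\sqrt n$ is absent if there is no bias. By Lemma \ref{le:apriori}, $\|Z_{\ell-1}\|$ is $O_*(\sqrt n)$ under A1 and $O_*(1)$ under A2. So $\Lambda_\ell$ is $O_*(1)$ and $O_*(n^{-1/2})$ respectively. Now apply \eqref{eq:P}.
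\end{proof}

\begin{proof}[Proof of Lemma \ref{le:flat}]
Each entry of these matrices has local Lipschitz constant $O_*(1)$ as a function of $(\oZ_{\ell-1},\oZ_\ell)$, respectively of $(Z_{\ell-1},Z_\ell)$. In the first case condition on the weights and biases. By \eqref{eq:lipX} and \eqref{eq:P}, the diagonal entries have conditional variance $O_*(1/n)$. Their conditional means are equal, since the columns of $W_0$ are exchangeable. This proves the first claim.

Under A2 the diagonal entries have variance $O(1/n)$ by Lemma \ref{le:var}, and again equal means. For the last matrix, the equality of means follows by permuting the rows of $W_{\ell-1}$ together with the columns of $W_\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:mean}]
The case $\ell=0$ is trivial. For $\ell\ge1$, the variable $\E'\1^Ty_1$ is a $C\sqrt n$-Lipschitz function of $Z_{\ell-1}$, so its variance is $O(1)$ by Lemma \ref{le:var}. Its mean is $n\E\sigma_\ell(h)$, where $h=\langle w,z\rangle$, $w=w_1$, and $z$ is the first column of $Z_{\ell-1}$. It is thus enough to show, by induction on $\ell$, that
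\begin{equation}\label{eq:edge}
\E\phi(h)=\E\phi(g)+o(n^{-1/2})
\end{equation}
for every continuous $\phi$ of polynomial growth.

Let $U$ be the solution of polynomial growth of Stein's equation $U'(t)-tU(t)=\phi(t)-\E\phi(g)$. Then
\[
\E\phi(g)-\E\phi(h)=\E(\|z\|^2-1)U'(h)+\E\,Y\,U'(h),\qquad Y=\sum_az_a^2(\tau(w_a)-1).
\]
Consider the first term. We have $\|z\|^2-1=O_*(n^{-1/2})$ and $\E[U'(h)\mid z]=\E U'(g)+o_*(1)$. Also $\E\|z\|^2-1$ vanishes if $\ell=1$, and is $o(n^{-1/2})$ otherwise, by \eqref{eq:edge} for $\sigma_{\ell-1}^2$ at the previous layer. So this term is $o(n^{-1/2})$.

For the second term, $\|Y\|_2=O(n^{-1/2})$. If $\psi\in C_b^\infty$ and $\|(U'-\psi)(g)\|_2\le\delta$, then replacing $U'$ by $\psi$ costs at most $(C\delta+o(1))n^{-1/2}$. Since $\tau$ is even, $\tau(w_a)-1$ is orthogonal to both $1$ and $w_a$. Taylor's formula in $w_a$ therefore gives $|\E Y\psi(h)|\le C_\psi\E\sum_az_a^4=O(1/n)$. As $\delta$ is arbitrary, \eqref{eq:edge} follows.
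\end{proof}

\end{document}
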